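# Sharp constants for the injective norm of Gaussian tensors with independent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two dimension-free bounds for the expected injective norm of a Gaussian tensor of order $r$ with independent entries and arbitrary variances. The first is uniform in $r$, and its leading constant is exact as $r\to\infty$. The second extends the Bandeira–van Handel inequality, including its factor $1+\varepsilon$, to every order. As a consequence, the best constant comparing the expected injective norm with the expected largest fibre norm is $(1+o(1))\sqrt{r\log r}$.

## 1. Introduction

Let $r\ge2$, let $V_1,\dots,V_r$ be disjoint finite sets, and put $E=V_1\times\dots\times V_r$. Let $Z=(b_eg_e)_{e\in E}$, where the $b_e\ge0$ are deterministic and not all zero, and the $g_e$ are independent standard Gaussians. The injective norm is
$$\|Z\|=\max\{\langle Z,x_1\otimes\dots\otimes x_r\rangle:\ x_k\in\mathbb R^{V_k},\ \|x_k\|_2\le1\}.$$
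A *$k$-fibre* is a subset of $E$ obtained by fixing all indices except the $k$th. Define
$$\sigma_k^2=\max_{k\text{-fibres }f}\ \sum_{e\in f}b_e^2,\qquad \sigma^2=\sum_{k=1}^r\sigma_k^2,\qquad \kappa=\sum_{k=1}^r\frac{\sigma_k^2}{\sigma^2}\log\frac{\sigma^2}{\sigma_k^2}\le\log r .$$
Let $b=b_1^*\ge b_2^*\ge\cdots$ be the decreasing rearrangement of $(b_e)$, and put
$$M=\max_j b_j^*\sqrt{\log(j+1)}\le b\sqrt{\log(1+|E|)} .$$
It is classical that $M\asymp\mathbb E\max_e|Z_e|$ with universal constants; see [DW, Lemma 2.1]. Let $\operatorname{fib}(Z)$ be the largest Euclidean norm of a fibre of $Z$.

Throughout, $C$ denotes a universal constant. Constants with subscripts depend only on those subscripts.

### Previous results

For $d\times d$ matrices, Bandeira and van Handel [BvH] proved
$$\mathbb E\|Z\|\le(1+\varepsilon)(\sigma_1+\sigma_2)+C_\varepsilon b\sqrt{\log d}.$$
Latała, van Handel and Youssef [LvHY] proved $\mathbb E\|Z\|\asymp\sigma+M$ for matrices.

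For tensors with all $|V_k|=d$, Boedihardjo [B] proved
$$\mathbb E\|Z\|\le\sqrt{2r}\sum_k\sigma_k+Cr^3(\log d)^2\,b. \tag{1}$$
Dai and Wang [DW] recently proved $\mathbb E\|Z\|\asymp_r\max_k\sigma_k+M$. Their constants depend on $r$ and are not optimized.

The optimal dependence on $r$ was known for identically distributed entries. Lin and Lu [LL] proved $\mathbb E\|X\|\le C\sqrt{r\log r}\,\mathbb E\operatorname{fib}(X)$ for tensors $X$ with centred i.i.d. entries. Precise constants for i.i.d. Gaussian entries appear in [DM1, DM2, BS].

### New results

**Theorem 1.** For every $\varepsilon>0$,
$$\mathbb E\|Z\|\le(1+\varepsilon)\,\sigma\sqrt\kappa+C_\varepsilon(\sigma+M).$$
The constant $C_\varepsilon$ does not depend on the order, the dimensions or the variances.

**Theorem 2.** For every $\varepsilon>0$,
$$\mathbb E\|Z\|\le(1+\varepsilon)\sum_{k=1}^r\sigma_k+C_{r,\varepsilon}M .$$

**Corollary 3.** Let $K_r$ be the supremum of $\mathbb E\|Z\|/\mathbb E\operatorname{fib}(Z)$ over all dimensions and variance profiles of order $r$. Then
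$$K_r=(1+o(1))\sqrt{r\log r}\qquad(r\to\infty).$$

In the setting of (1), with $d\ge2$ and equal $\sigma_k$, Theorem 1 replaces $\sqrt2\,r^{3/2}\sigma_1$ by $((1+\varepsilon)\sqrt{\log r}+C_\varepsilon)\sqrt r\,\sigma_1$. It also replaces $Cr^3(\log d)^2$ by $C_\varepsilon\sqrt{r\log d}$.

Theorem 2 replaces the leading constants of [B] and [DW] by $1+\varepsilon$. As far as I know, this dimension-free form is new even for matrices. By conditioning, the upper bound in Corollary 3 also holds for integrable random amplitudes $b_e$ independent of $(g_e)$. This includes the sparse model of [DW].

In neither theorem can the leading constant be lowered below $1$ (Section 6). The term $M$ is necessary because $\|Z\|\ge\max_e|Z_e|$. I do not determine the best coefficient of $\max_k\sigma_k$ for fixed $r\ge3$. For $r=3$, Theorem 2 gives $3+\varepsilon$, while the i.i.d. value is about $2.87$ [DM1, BS].

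### Method

Both theorems rest on Proposition 4. It arranges the coordinates of a test vector in nested sets, called cores, that capture its variance and have small entropy.

Its proof uses sampling in the spirit of Maurey's empirical method and of the Kleitman–Winston container method [KW]. A chain-rule argument, as in the proof of Shearer's lemma, keeps the constants independent of $r$. Chaining with entropies is in the spirit of [AAV].

For Theorem 2 we use the comparison process of van Handel [vH] and Boedihardjo [B]. We also use the idea from [B] of absorbing errors into an auxiliary Gaussian process. The main theorems of [DW] and [LvHY] are not used.

## 2. Cores

We call the elements of $V=\bigcup_kV_k$ *vertices*. We call the elements of $E$ *edges* and also view them as subsets of $V$. Put $a_e=b_e^2$. For $p\in\mathbb R^V$ and $A\subset V$, write
$$p_e=\prod_{i\in e}p_i,\qquad p(A)=\sum_{i\in A}p_i,\qquad p^A=p\mathbf 1_A .$$
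Products, squares and absolute values of vectors are taken coordinatewise. Define
$$Z(x)=\sum_eZ_ex_e,\qquad B(p)=\sum_ea_ep_e,\qquad u_i(p)=\frac{\partial B}{\partial p_i}(p).$$
Thus $\operatorname{Var}Z(x)=B(x^2)$. On nonnegative vectors, $B$ and $u_i$ are nondecreasing, and
$$\sum_{i\in V_k}u_i(p)\le\sigma_k^2\prod_{j\ne k}p(V_j),\qquad \max_{i\in V_k}u_i(p)\le b^2\prod_{j\ne k}p(V_j). \tag{2}$$
Note also that $rb^2\le\sigma^2$.

Fix $\eta\in(0,1)$ and put $J_k=\lceil\sigma/\sigma_k\rceil$. A *grid vector* is a vector $y\in\mathbb R^V$ with the following two properties.

- For $i\in V_k$, either $y_i=0$ or $\log|y_i|\in(\eta/J_k)\mathbb Z$.
- The numbers $Q_k=\sum_{i\in V_k}y_i^2$ lie in $[1/2,2]$, and $\prod_kQ_k\le2$.

A nonzero coordinate is *fine* if $\log|y_i|\notin\eta\mathbb Z$. Put
$$\varphi(y)=\sum_k\#\{\text{fine coordinates in }V_k\}\cdot\log J_k .$$
For a grid vector we write $q=y^2$ and $u_i=u_i(q)$. By (2), $\sum_{i\in V_k}u_i\le4\sigma_k^2$ and $u_i\le4b^2$.

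The *score* of a vertex $i$ in a set $P\ni i$ is $\min\{u_i(q^P),\sigma^2q_i\}$. Start from $V$ and repeatedly delete a vertex of smallest score, breaking ties by a fixed rule. This produces a chain of sets from $V$ down to $\varnothing$.

For $l\in\mathbb Z$, the *core* $A_l=A_l(y)$ is the largest member of the chain in which every score is at least $2^{-l}$. The cores increase with $l$, and $A_l=\varnothing$ when $2^{-l}>4b^2$.

Deleting a vertex $i$ of score $\theta$ from $P$ lowers $B(q^P)$ by
$$q_iu_i(q^P)\le\theta\,(q_i+u_i/\sigma^2).$$
Every vertex outside $A_l$ was deleted with score less than $2^{-l}$. Hence, for members $A_l\subset P'\subset P$ of the chain,
$$B(q^P)-B(q^{P'})\le2^{-l}\sum_{i\in P\setminus P'}(q_i+u_i/\sigma^2). \tag{3}$$
Put $R_l=B(q)-B(q^{A_l})$. Since $\sum_{l:\,\theta<2^{-l}}2^l\theta\le2$, we also have
$$\sum_{l\in\mathbb Z}2^lR_l\le2\sum_i(q_i+u_i/\sigma^2)\le4r+8. \tag{4}$$
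The chain is finite, so $R_l=0$ for all large $l$.

Write $H$ for Shannon entropy, and put
$$S^2=\sigma^2\log(3+\kappa)+M^2 .$$

**Proposition 4.** For every random grid vector $Y$, with cores $A_l=A_l(Y)$, there are numbers $h_l\ge0$ such that
$$H(Y^{A_l})+\mathbb E|A_l|\le\mathbb E\varphi(Y)+h_l\quad(l\in\mathbb Z),\qquad\sum_l2^{-l}h_l\le C_\eta S^2 .$$

The vector $Y^{A_l}$ takes finitely many values, because $2^{-l}/\sigma^2\le Y_i^2\le2$ on $A_l$. Its support is exactly $A_l$.

## 3. Proof of Proposition 4

If $X$ is discrete and $p(\cdot\mid W)$ is a sub-probability mass function depending on side information $W$, then
$$H(X\mid W)\le\mathbb E\log\frac1{p(X\mid W)} .$$
We describe this as *sending* $X$, at cost $\log(1/p(X\mid W))$, to a receiver who knows $W$. By the chain rule, the costs of successive messages add.

Sender and receiver may share an array $\omega$ of independent uniform variables, independent of $Y$. Conditioning on $\omega$ does not change the entropy of any function of $Y$.

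Fix $l$ with $2^{-l}\le4b^2$ and write $A=A_l$. The receiver knows $Y^{A_{l-1}}$. We send $Y^A$ in rounds $j=0,1,\dots$, each using fresh randomness. At the start of round $j$, the receiver knows $Y^K$ for a random set $K$ with $A_{l-1}\subset K\subset A$ and
$$\mathbb P(i\notin K\mid Y)\le\rho:=2^{-j}\qquad(i\in A). \tag{5}$$
Initially $K=A_{l-1}$.

### Step 1. A set of candidates

A *word* is an element of $\prod_k(V_k\cup\{*\})$. Give each edge $e$ the mass $q_e$, and replace its letters outside $A$ by stars. This defines a product measure $\mu$ on words, determined by $Y$.

Call a letter *old* if it lies in $K$ and *new* if it lies in $A\setminus K$. A word is *active* if it has at most one star and at least one new letter. For $i\in V_k$, let $w[i]$ be the word $w$ with its $k$th letter replaced by $i$.

Draw a Poisson process of points $(w,t)$, with $w$ active and $0<t<b^2$, of intensity $8\cdot2^l\,\mu\otimes dt$. A point *hits* $i\in V_k$ if both of the following hold:

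- the letters of $w$ outside position $k$ include no star and at least one new letter;
- $a_{w[i]}\ge t$.

The $k$th letter is unrestricted. So, given $Y$ and $K$, the number of hits of $i$ is Poisson with mean
$$8\cdot2^l\,Q_k\big(u_i(q^A)-u_i(q^K)\big).$$

Let $\mathcal C$ consist of the vertices that are hit at least twice or satisfy $u_i(q^K)\ge2^{-l-1}$. The next round starts with the set $K\cup(A\cap\mathcal C)$.

If $i\in A$ and $u_i(q^K)<2^{-l-1}$, the Poisson mean is at least $2$. Then $i$ is hit at least twice with probability greater than $1/2$. This proves (5) by induction.

A Poisson variable with mean $m$ is at least $2$ with probability at most $m^2/2$. Put $N_l=\sum_i\min(1,2^lu_i)^2$. Then
$$\mathbb E(|\mathcal C|\mid Y)\le CN_l,\qquad|A_l|\le N_l,\qquad\sum_l2^{-l}N_l\le4\sum_iu_i\le16\sigma^2. \tag{6}$$

### Step 2. A fixed distribution on words

Call an edge *$t$-heavy* if $a_e\ge t$. Call a vertex $t$-heavy if it lies in such an edge. If there are $N$ heavy edges, then $t\log(N+1)\le M^2$, and each $V_k$ contains at most $N$ heavy vertices.

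Let $\mathcal W_t$ be the set of words whose letters are stars or $t$-heavy vertices, and which differ from some $t$-heavy edge in at most one position. These sets decrease with $t$, and
$$|\mathcal W_t|\le rN(N+1)\le r\exp(2M^2/t).$$

List the words $v\in\bigcup_{t>0}\mathcal W_t$ in decreasing order of $t(v)=\max\{t:v\in\mathcal W_t\}$. Give the $n$th word a probability $p(v)$ proportional to $n^{-2}$. Since $t(v)\le b^2$,
$$t(v)\log\frac1{p(v)}\le4M^2+b^2\log(2r^2).$$

For a point $(w,t)$, let $\bar w$ be obtained from $w$ by replacing every letter that is not $t$-heavy by a star. If the point hits $i$, then $\bar w\in\mathcal W_t$ and $\bar w[i]=w[i]$. Conversely, if $\bar w[i]$ has no star, then it equals $w[i]$. Thus the hits of a point are determined by $t$, $\bar w$ and the types (old, new or star) of the letters of $w$. There are no hits unless $\bar w\in\mathcal W_t$.

Define the deterministic numbers
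$$I_k(w)=\int_0^{b^2}\mathbf 1_{\{\bar w\in\mathcal W_t\}}\log\frac1{p(\bar w_k\mid\bar w_1,\dots,\bar w_{k-1})}\,dt .$$
As $t$ increases, $\bar w$ only gains stars, and a word in $\mathcal W_t$ has at most one star. So at most two words $v$ occur in this integral, each only for $t\le t(v)$. Multiplying the conditional probabilities gives
$$\sum_kI_k(w)\le C(M^2+rb^2). \tag{7}$$

### Step 3. Sending the candidates

Generate the Poisson process by first drawing the number of points and then drawing the points independently. For each point, first draw the types of its letters. Given the types, the letters are independent.

An old letter in position $k$ has law proportional to $q$ on $K\cap V_k$, and the receiver knows this law. We generate the old letters from $\omega$, so they need not be sent. Similarly, write $t=b^22^{-m}(1+\xi)$, where $m\ge1$ has probability $2^{-m}$ and the uniform variable $\xi$ is taken from $\omega$.

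Send the number of points using the law $n\mapsto(1-\rho/2)(\rho/2)^n$. This costs at most $\rho$, plus $\log(2/\rho)$ per point. For each point, with $\nu\ge1$ new letters, send the following.

1. The position of its star, if any. This costs $\log(r+1)$.
2. The set of new positions, using independent Bernoulli$(\rho/2)$ variables. This costs at most $r\rho+\nu\log(2/\rho)$.
3. The integer $m$, and one bit saying whether $\bar w\in\mathcal W_t$. Averaged over $t$, this costs at most $C$.
4. If $\bar w\in\mathcal W_t$, the letters of $\bar w$ in the new positions. They are sent from left to right using $p(\cdot\mid\bar w_1,\dots,\bar w_{k-1})$. The receiver can compute all other letters of $\bar w$.

The receiver now knows $\mathcal C$. The expected cost is at most
$$\rho+8\cdot2^l\,\mathbb E\sum_{w\text{ active}}\mu(w)\Big[b^2\Big(C\log r+r\rho+2\nu\log\frac2\rho\Big)+\sum_{k:\,w_k\text{ new}}I_k(w)\Big].$$

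Condition on $Y$ and fix $w$. By (5), each letter is new with probability at most $\rho$. Hence $\mathbb E(\nu\mid Y)\le r\rho$, and $w$ is active with probability at most $\min(1,r\rho)\le\sqrt{r\rho}$.

Moreover, $w$ can be active only if it has at most one star and has a letter in $A_l\setminus A_{l-1}$. Let $\pi_l$ be the $\mu$-mass of such words. By (7), the expected cost is at most
$$\rho+C\sqrt\rho\;2^l(M^2+rb^2)\,\mathbb E\pi_l. \tag{8}$$

An edge contributes to $\pi_l$ only if its number of vertices outside the core drops, at level $l$, to $1$ or to $0$. This happens for at most two values of $l$. Therefore
$$\sum_l\pi_l\le2\prod_kQ_k\le4. \tag{9}$$

### Step 4. Sending membership and values

For each $i\in\mathcal C\setminus K$, say whether $i\in A$, assigning probability $\rho/2$ to the answer yes. By (5) and (6), the expected cost is at most
$$\rho\,\mathbb E|\mathcal C|+\log(2/\rho)\,\mathbb E|A\setminus K|\le C\sqrt\rho\;\mathbb EN_l. \tag{10}$$

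For each yes, send $Y_i$ as follows. Suppose $i\in V_k$ and put $z=2^l\sigma^2q_i\ge1$. The integer $\lfloor\eta^{-1}\log|Y_i|\rfloor$ exceeds its least possible value by some $n\le1+(\log z)/(2\eta)$. Send $n$ using the law $1/((n+1)(n+2))$. Then send the sign, and a bit saying whether $Y_i$ is fine. If it is fine, specify its exact value at cost $\log J_k$.

Since $\log z\le\log(\sigma^2/\sigma_k^2)+2^l\sigma_k^2q_i$, the cost apart from $\log J_k$ is at most
$$C_\eta+2\log\Big(1+\log\frac{\sigma^2}{\sigma_k^2}\Big)+2^{l+1}\sigma_k^2q_i. \tag{11}$$
This completes the round.

### Step 5. Summation

By (5), $K=A$ eventually, almost surely. Since $Y^A$ has finite range, $H(Y^{A_l}\mid Y^{A_{l-1}})$ is at most the total expected cost of all rounds. Let $h_l'$ be this total without the terms $\log J_k$. Put $h_l'=0$ when $2^{-l}>4b^2$.

The bounds (8) and (10) are summable over the rounds. By (6) and (9), they contribute at most $C(\sigma^2+M^2)$ to $\sum_l2^{-l}h_l'$.

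Each coordinate is sent at most once, at a level where $2^{-l}\le u_i$. So (11) contributes at most
$$\sum_k4\sigma_k^2\Big[C_\eta+2\log\Big(1+\log\frac{\sigma^2}{\sigma_k^2}\Big)\Big]+4\sigma^2\le C_\eta\,\sigma^2\log(3+\kappa),$$
by Jensen's inequality. Over all levels, the omitted terms $\log J_k$ add up to at most $\varphi(Y)$.

The proposition follows from the chain rule, with $h_l=\mathbb E|A_l|+\sum_{j\le l}h_j'$. ∎

## 4. Proof of Theorem 1

For a tensor $T$, put $v(T)=\sum_ea_eT_e^2$.

**Lemma 5.** Let $T$ be a random tensor with finitely many values, possibly dependent on $Z$. Let $\Omega$ be an event of positive probability. Write $\mathbb E_\Omega$ and $H_\Omega$ for expectation and entropy under $\mathbb P(\cdot\mid\Omega)$. For every $c>0$,
$$\mathbb E_\Omega\langle Z,T\rangle\le\frac c2\,\mathbb E_\Omega v(T)+\frac{H_\Omega(T)+\log(1/\mathbb P(\Omega))}c .$$

*Proof.* Let $p$ be the conditional law of $T$. Then
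$$\mathbb E_\Omega\Big[p(T)\exp\big(c\langle Z,T\rangle-\tfrac{c^2}2v(T)\big)\Big]\le\frac1{\mathbb P(\Omega)}\sum_\tau p(\tau)\,\mathbb E\exp\big(c\langle Z,\tau\rangle-\tfrac{c^2}2v(\tau)\big)=\frac1{\mathbb P(\Omega)}.$$
Take logarithms and apply Jensen's inequality. ∎

Assume $\varepsilon\le1/10$ and take $\eta=\varepsilon^2$. Put $\lambda=\|Z\|$, which is almost surely positive, and $\Lambda=\sigma\sqrt{\kappa+2}$. For $y\in\mathbb R^V$ and $P\subset V$, let
$$F_y(P)=\prod_k\ \sum_{i\in P\cap V_k}y_i^2 .$$
Then $|Z(y^P)|\le\lambda\sqrt{F_y(P)}$.

### Step 1. Rounding a maximizer

Choose measurably a vector $x\in\mathbb R^V$, of norm $1$ on each $V_k$, with $Z(x)=\lambda$. For $n>0$, let $U(n)$ contain the $\lfloor n\sigma_k^2\rfloor$ vertices of each $V_k$ with largest $|x_i|$. If $V_k$ is smaller than this, take all of $V_k$.

From now on, let $n$ be the largest integer power of $1+\varepsilon$ with $F_x(U(n))\le\varepsilon^2$. Then $n\ge1/(2\sigma^2)$. Put $U=U(n)$ and $U^+=U((1+\varepsilon)n)$. Since $F_x(U^+)>\varepsilon^2$ and $1-t\le\log(1/t)$,
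$$\sum_{i\notin U^+}x_i^2\le2\log(1/\varepsilon).$$

Round each nonzero $x_i$, independently and without bias, to one of its two neighbouring grid values of the same sign. Use the grid $\log|y_i|\in(\eta/J_k)\mathbb Z$ on $U^+\cap V_k$, and the grid $\log|y_i|\in\eta\mathbb Z$ elsewhere. A logarithmic step $\delta\le1$ gives variance at most $\delta^2x_i^2$.

Let $\mathbb E'$ denote the average over the rounding. Since $\sum_kJ_k^{-2}\le1$,
$$\mathbb E'Z(y)=\lambda,\qquad\mathbb E'F_y(V)\le\exp\big(\eta^2+2\eta^2\log\tfrac1\varepsilon\big)\le1+\varepsilon^2,\qquad\mathbb E'F_y(U)\le2\varepsilon^2 .$$
Therefore
$$\mathbb E'\Big[\big(\sqrt{F_y(V)}-1\big)^2+2\Big(\sqrt{F_y(V)}-\frac{Z(y)}\lambda\Big)+F_y(U)\Big]\le3\varepsilon^2 .$$
All three terms are nonnegative. So one of the finitely many outcomes, which we call $Y$, satisfies
$$Z(Y)\ge(1-2\varepsilon)\lambda,\qquad F_Y(V)\le1+4\varepsilon,\qquad F_Y(U)\le3\varepsilon^2. \tag{12}$$
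It is a grid vector whose fine coordinates lie in $U^+$. Hence
$$\varphi(Y)\le(1+\varepsilon)\,n\sum_k\sigma_k^2\log\frac{2\sigma}{\sigma_k}\le\frac{1+\varepsilon}2\,n\Lambda^2. \tag{13}$$

### Step 2. The variance outside $U$

Put $q=Y^2$ and $\tau_k=\max_{i\in V_k\setminus U}q_i$, with $\max\varnothing=0$. Define $q_i'=(q_i-\tau_k)_+$ for $i\in V_k$, and $Q_k'=q'(V_k)$. Then $q'\le q^U$.

If $\tau_k>0$, more than $n\sigma_k^2$ vertices of $V_k$ satisfy $q_i\ge\exp(-4\eta)\tau_k$. In every case, therefore,
$$n\sigma_k^2\tau_k\le\exp(4\eta)(Q_k-Q_k').$$
Replace $q$ by $q'$ on one $V_k$ at a time and use (2):
$$B(q)-B(q^U)\le\sum_k\tau_k\sigma_k^2\prod_{j<k}Q_j'\prod_{j>k}Q_j\le\frac{\exp(4\eta)}n\Big(\prod_kQ_k-\prod_kQ_k'\Big)\le\frac{1+5\varepsilon}n. \tag{14}$$

### Step 3. Decomposition along the cores

Let $G$ be the largest member of the deletion chain of $Y$ with $F_Y(G)\le\varepsilon^2$. By (12), $G\ne V$. The preceding member $G^+$ has one more vertex and satisfies $F_Y(G^+)>\varepsilon^2$. Thus
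$$q(V\setminus G)\le2+2\sum_k\Big(1-\frac{q(G^+\cap V_k)}{Q_k}\Big)\le2+2\log\frac2{\varepsilon^2}. \tag{15}$$

Write $[P]$ for the tensor with entries $Y_e\mathbf 1_{\{e\subset P\}}$. Let $l_0$ be the smallest integer with $S2^{l_0}\ge n\Lambda/\varepsilon$. Define
$$T_{l_0}=[A_{l_0}]-[A_{l_0}\cap U],\qquad T_l=[A_l\cup G]-[A_{l-1}\cup G]\quad(l>l_0).$$

For large $l$ we have $R_l=0$, and hence $\langle Z,[A_l\cup G]\rangle=Z(Y)$. The sets $A_{l_0}$ and $G$ are nested, so $\langle Z,[A_{l_0}\cup G]-[A_{l_0}]\rangle\le2\varepsilon\lambda$. By (12), $\langle Z,[A_{l_0}\cap U]\rangle\le2\varepsilon\lambda$. It follows that
$$(1-6\varepsilon)\lambda\le\sum_{l\ge l_0}\langle Z,T_l\rangle. \tag{16}$$
The partial sums are bounded in absolute value by $C\lambda$, so we may take expectations term by term.

By (14), and by (3) together with (15),
$$v(T_{l_0})\le\frac{1+5\varepsilon}n,\qquad\sum_{l>l_0}2^lv(T_l)\le2\big(q(V\setminus G)+4\big)\le C_\varepsilon. \tag{17}$$

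### Step 4. Taking expectations

Condition on a value of $n$. Let $p_n$ be its probability and put $L_n=\log(1/p_n)$. This conditioning fixes $l_0$.

Each $T_l$ has the form $[A_l]-[P]$ for some $P\subset A_l$. Given $Y^{A_l}$, it therefore has at most $2^{|A_l|}$ possible values. Proposition 4, applied to the conditional law of $Y$, and (13) show that the entropy of $T_l$ under this law is at most
$$\tfrac{1+\varepsilon}2\,n\Lambda^2+h_l,\qquad\text{where}\quad\sum_l2^{-l}h_l\le C_\varepsilon S^2 .$$

Apply Lemma 5 with $c=n\Lambda$ for $l=l_0$, and with $c=S2^l$ for $l>l_0$. The choice of $l_0$ gives
$$\sum_{l>l_0}\frac1{S2^l}\le\frac\varepsilon{n\Lambda},\qquad\frac1{n\Lambda}\le\frac2{\varepsilon S2^{l_0}} .$$
Using (16) and (17), we obtain
$$(1-6\varepsilon)\,\mathbb E(\lambda\mid n)\le\frac{1+5\varepsilon}2\Lambda+\frac{1+\varepsilon}2\Lambda+\varepsilon\Lambda+C_\varepsilon S+\frac{2L_n}{n\Lambda}.$$

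Now average over $n$. We have $p_nL_n\le1$, and the sum of $1/n$ over the possible values is at most $C\sigma^2/\varepsilon$. Since $\Lambda\ge\sigma$,
$$(1-6\varepsilon)\,\mathbb E\|Z\|\le(1+4\varepsilon)\Lambda+C_\varepsilon S .$$
Finally, $\Lambda\le\sigma\sqrt\kappa+2\sigma$ and $C_\varepsilon\sqrt{\log(3+\kappa)}\le\varepsilon\sqrt\kappa+C'_\varepsilon$. Rescaling $\varepsilon$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use the Sudakov–Fernique inequality in the following form [AT, Theorem 2.2.3]. If two finite Gaussian families have the same means, and the increments of the first have variances at most those of the second, then the expected maximum of the first is at most that of the second.

Let $\mathcal X$ be the set of $x\in\mathbb R^V$ of norm at most $1$ on each $V_k$. With independent standard Gaussians $(g_i)_{i\in V}$, put
$$W(x)=\sum_ig_ix_i\sqrt{u_i(x^2)} .$$
Let $d_Z$ and $d_W$ be the $L^2$ increment pseudometrics of $Z$ and $W$. Define the seminorm
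$$\|z\|_{\mathcal F}=\max_k\ \max_{k\text{-fibres }f}\ \Big|\sum_{e\in f}a_ez_{e_k}\Big|,\qquad z\in\mathbb R^V .$$
Put $\Gamma=\mathbb E\|\zeta\|_{\mathcal F}>0$, where $\zeta$ has independent coordinates with density $\frac12\exp(-|t|)$.

**Lemma 6.**

(a) $\mathbb E\max_{\mathcal X}W\le\sum_k\sigma_k+CrM$.

(b) $\Gamma\le Cr(\sigma M+M^2)$.

(c) For $\delta>0$ and $\nu\ge0$, the ball $\{\|z\|_1\le\nu\delta/\Gamma\}$ has a $\delta$-net for $\|\cdot\|_{\mathcal F}$ with at most $2\exp(4\nu)$ points.

*Proof.* List the $k$-fibres in decreasing order of their largest coefficient. They are disjoint, so $a_e\le M^2/\log(j+1)$ on the $j$th fibre.

(a) By Cauchy–Schwarz, the part of $W(x)$ indexed by $V_k$ is at most $\max_f(\sum_{e\in f}a_eg_{e_k}^2)^{1/2}$. By Gaussian concentration, the $j$th of these quantities exceeds $\sigma_k+tM$ with probability at most $(j+1)^{-t^2/2}$. Sum over $j$, integrate over $t\ge2$, and sum over $k$.

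(b) Bernstein's inequality shows that, for $t\ge2$, the $j$th fibre has $|\sum_{e\in f}a_e\zeta_{e_k}|>Ct(\sigma M+M^2)$ with probability at most $2(j+1)^{-t}$. Sum and integrate as before.

(c) We follow the translation proof of the dual Sudakov inequality [LT, §3.3]. The set $\{\|\cdot\|_{\mathcal F}\le2\Gamma\}$ has probability at least $1/2$ under the law of $\zeta$. For $z$ in the ball, its translate by $4\Gamma z/\delta$ has probability at least $\frac12\exp(-4\nu)$. Points at mutual distances greater than $\delta$ give disjoint translates. A maximal family of such points is the required net. ∎

**Lemma 7.** Let $x,x'\in\mathcal X$ and $\Delta=x^2-x'^2$.

(a) $0\le d_Z(x,x')^2-d_Z(|x|,|x'|)^2\le d_W(x,x')^2-d_W(|x|,|x'|)^2$.

(b) If $x,x'\ge0$, then $d_W(x,x')\le\sqrt r\,d_Z(x,x')$.

(c) If $x,x'\ge0$, then $d_Z(x,x')^2\le d_W(x,x')^2+2r\|\Delta\|_1\|\Delta\|_{\mathcal F}$.

*Proof.* Write $q=x^2$, $q'=x'^2$, $u_i=u_i(q)$ and $u_i'=u_i(q')$.

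(a) An edge with $x_ex_e'<0$ contains a vertex with $x_ix_i'<0$. By Cauchy–Schwarz,
$$4\sum_{e:\,x_ex_e'<0}a_e|x_ex_e'|\le4\sum_{i:\,x_ix_i'<0}|x_ix_i'|\sqrt{u_iu_i'} .$$
The two sides are exactly the two differences in (a).

(b) The number $x_i\sqrt{u_i}$ is the Euclidean norm of $(b_ex_e)_{e\ni i}$. Apply the reverse triangle inequality, square, and sum over $i$.

(c) Put $\delta=r\|\Delta\|_{\mathcal F}$ and $m=(q+q')/2$. For $p,p'$ on the segment $[q,q']$, changing one $V_k$ at a time shows that $|u_i(p)-u_i(p')|\le\delta$. Hence
$$B(q)+B(q')-2B(m)=\frac12\int_0^1\sum_i\Delta_i\big[u_i(m+\tfrac t2\Delta)-u_i(m-\tfrac t2\Delta)\big]\,dt\le\frac\delta2\|\Delta\|_1 .$$
Since $0\le xx'\le m$, monotonicity of the functions $u_i(\cdot)$ gives
$$2B(m)-2B(xx')\le\sum_iu_i(m)(x_i-x_i')^2 .$$
The left sides of these two displays add up to $d_Z(x,x')^2$. On the other hand, $2\sqrt{u_iu_i'}\le u_i+u_i'$ gives
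$$d_W(x,x')^2\ge\sum_i\frac{u_i+u_i'}2(x_i-x_i')^2+\frac12\sum_i\Delta_i(u_i-u_i').$$
Subtracting, and using $(x_i-x_i')^2\le|\Delta_i|$, gives $d_Z^2-d_W^2\le2\delta\|\Delta\|_1$. ∎

### Step 1. Labels

Assume $\varepsilon\le1/10$ and take $\eta=\varepsilon/(2r)$. Start from a maximizer of $Z$. Round the absolute value of each coordinate down to the grid $\exp(\eta\mathbb Z)$, keeping its sign. Then replace coordinates of absolute value below $\eta/\sqrt{|V|}$ by zero.

Each of the $r$ factors moves by at most $2\eta$. The result is a random grid vector $Y\in\mathcal X$ with
$$Z(Y)\ge(1-\varepsilon)\|Z\|,\qquad\varphi(Y)=0 .$$
Let $\mathcal Y$ be the finite set of values that $Y$ takes with positive probability.

Fix an integer $s\ge1$, to be chosen last. For $y\in\mathcal Y$ and $q=y^2$, put
$$z_l(y)=q^{A_{l+s}\setminus A_l},\qquad\delta_l=2^{-l}4^{-s},\qquad\nu_l(y)=\lceil\Gamma\|z_l(y)\|_1/\delta_l\rceil .$$
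Note that $\sum_l\|z_l(y)\|_1\le sr$.

Fix nets as in Lemma 6(c). The *label* $L_l(y)$ consists of $y^{A_l}$, the integer $\nu_l(y)$, and a point within $\delta_l$ of $z_l(y)$ in the net with parameters $\delta_l,\nu_l(y)$. Also put
$$D_l(y)=R_{l+s}(y)+\delta_l\|z_l(y)\|_1 .$$

Let $l_-$ be the largest integer with $2^{-l_--s}>4b^2$. Then $L_{l_-}$ is constant on $\mathcal Y$. Choose $l_+>l_-$ such that $D_{l_+}=0$ on $\mathcal Y$; this is possible because the cores stabilize.

By (4),
$$\sum_l2^lD_l(y)\le C_r2^{-s}. \tag{18}$$
Encode $\nu_l$ by a geometric law and the net point by a uniform law. Proposition 4 and Lemma 6(c) give $H(L_l(Y))\le h_l+C(1+\mathbb E\nu_l(Y))$. Hence
$$\sum_{l>l_-}2^{-l}\big(1+H(L_l(Y))\big)\le C_{r,\varepsilon}S^2+C_{r,s}(\Gamma+b^2). \tag{19}$$

### Step 2. Two vectors with the same label

Suppose $L_l(y)=L_l(y')$. Put $x=|y|^{A_{l+s}(y)}$ and $x'=|y'|^{A_{l+s}(y')}$. Then $x^2-x'^2=z_l(y)-z_l(y')$, and this vector has $\mathcal F$-seminorm at most $2\delta_l$.

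Also $d_Z(|y|,x)^2=R_{l+s}(y)$, and likewise for $y'$. The triangle inequality and Lemma 7(b),(c) give
$$d_Z(|y|,|y'|)\le d_W(|y|,|y'|)+C_r\sqrt{D_l(y)+D_l(y')} .$$
Square this inequality and restore the signs using Lemma 7(a):
$$d_Z(y,y')^2\le(1+\varepsilon)\,d_W(y,y')^2+C_0^2\big(D_l(y)+D_l(y')\big). \tag{20}$$
Here $C_0$ depends only on $r$ and $\varepsilon$.

### Step 3. Comparison

Take standard Gaussians $\gamma_{l,L}$, independent of each other and of $W$. Put
$$\Xi(y)=\sum_{l_-<l\le l_+}\sqrt{D_{l-1}(y)}\;\gamma_{l,L_l(y)} .$$
If the labels of $y$ and $y'$ first differ at a level $l\le l_+$, then
$$\mathbb E(\Xi(y)-\Xi(y'))^2\ge D_{l-1}(y)+D_{l-1}(y'),$$
and (20) applies at level $l-1$. Otherwise (20) applies at level $l_+$, where its error term vanishes. Thus the increments of $Z$ on $\mathcal Y$ are dominated by those of $\sqrt{1+\varepsilon}\,W+C_0\Xi$.

Let $p_l$ be the law of $L_l(Y)$. For $\alpha>0$, define the deterministic function
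$$\psi(y)=\alpha\sum_{l_-<l\le l_+}2^{-l}\log\frac1{p_l(L_l(y))} .$$
The Sudakov–Fernique inequality, with common mean $-\psi$, gives
$$\mathbb EZ(Y)\le\mathbb E\psi(Y)+\sqrt{1+\varepsilon}\;\mathbb E\max_{\mathcal Y}W+\mathbb E\max_{\mathcal Y}(C_0\Xi-\psi). \tag{21}$$

To bound the last term, use
$$C_0\sqrt D\,\gamma\le\frac{C_0^22^lD}\alpha+\frac{\alpha2^{-l}\gamma^2}4$$
and, by Jensen's inequality,
$$\mathbb E\max_L\Big(\frac{\gamma_{l,L}^2}4-\log\frac1{p_l(L)}\Big)\le\log\sum_Lp_l(L)\,\mathbb E\exp(\gamma_{l,L}^2/4)=\log\sqrt2\le1 .$$
By (18) and (19), the first and last terms on the right of (21) add up to at most
$$\frac{C_{r,\varepsilon}2^{-s}}\alpha+\alpha\big[C_{r,\varepsilon}S^2+C_{r,s}(\Gamma+b^2)\big].$$

Optimize over $\alpha$. Then use Lemma 6, $S\le C_r(\sigma+M)$ and $b\le2M$ to obtain
$$(1-\varepsilon)\,\mathbb E\|Z\|\le\sqrt{1+\varepsilon}\sum_k\sigma_k+C_{r,\varepsilon}2^{-s/2}\sigma+C_{r,\varepsilon,s}\big(\sqrt{\sigma M}+M\big).$$
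Choose $s=s(r,\varepsilon)$ so that the middle term is at most $\varepsilon\sigma$. The last term is then at most $\varepsilon\sigma+C_{r,\varepsilon}M$. Since $\sigma\le\sum_k\sigma_k$, rescaling $\varepsilon$ proves Theorem 2. ∎

## 6. Sharpness and proof of Corollary 3

**Sharpness of Theorem 2.** Take all $b_e=1$ in the format $d\times d\times1\times\dots\times1$. As $d\to\infty$, we have $\mathbb E\|Z\|\sim2\sqrt d\sim\sum_k\sigma_k$, while $M=O(\sqrt{\log d})$. So the leading constant cannot be lowered for any $r$.

**Sharpness of Theorem 1.** Take all $b_e=1$ and $|V_k|=d=r^2$, and let $r\to\infty$. Put $\delta=1/\log r$ and $m=rd$. If $\theta$ is uniform on the unit sphere of $\mathbb R^d$, then
$$\mathbb E\theta_1^{2m}=\prod_{j=0}^{m-1}\frac{2j+1}{2j+d}\le\exp\Big(-\sum_{j=0}^{m-1}\frac{d-1}{2j+d}\Big)\le(1+2r)^{-(d-1)/2}.$$

Choose a maximal family of unit product tensors whose pairwise inner products are at most $\delta$ in absolute value. Let $N$ be its size. By maximality, every unit product tensor has inner product exceeding $\delta$ in absolute value with some member of the family.

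Apply this to a product of independent uniform unit vectors. The union bound and Markov's inequality give
$$1\le N\delta^{-2m}(1+2r)^{-r(d-1)/2}.$$
Hence $2\log N\ge(1-o(1))\,rd\log r$. Sudakov–Fernique comparison with $N$ independent Gaussians of variance $1-\delta$ yields
$$\mathbb E\|Z\|\ge(1-o(1))\sqrt{rd\log r}. \tag{22}$$
Here $\sigma\sqrt\kappa=\sqrt{rd\log r}$, while $\sigma+M=O(\sqrt{rd})$. So the leading constant in Theorem 1 cannot be lowered.

**Proof of Corollary 3.** In the preceding example, Gaussian concentration gives
$$\mathbb E\operatorname{fib}(Z)\le\sqrt d+\sqrt{2\log(rd^{r-1})}=(1+o(1))\sqrt d .$$
Together with (22), this proves the lower bound on $K_r$.

For the upper bound, take any profile and put $\Phi=\mathbb E\operatorname{fib}(Z)$. Then $b$ and $M$ are at most $C\Phi$. Write $Z=Z'+Z''$, where $Z'$ keeps the entries with the $r$ largest coefficients. The Frobenius norm gives $\mathbb E\|Z'\|\le\sqrt r\,b\le C\sqrt r\,\Phi$.

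Every entry of $Z''$ has variance at most $M^2/\log r$. By the Gaussian Poincaré inequality, every fibre $f$ satisfies
$$\mathbb E\|Z''|_f\|_2^2\le\big(\mathbb E\|Z''|_f\|_2\big)^2+\frac{M^2}{\log r}\le\Big(1+\frac C{\log r}\Big)\Phi^2 .$$
Theorem 1 applied to $Z''$ therefore gives, for every $\varepsilon>0$,
$$K_r\le(1+\varepsilon)\sqrt{r(\log r+C)}+C_\varepsilon\sqrt r .$$
Let $r\to\infty$ and then $\varepsilon\to0$. ∎
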